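# A short proof that the class of non-universal Banach spaces is strongly bounded

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dodos proved that the members of any analytic family of non-universal separable Banach spaces embed into a single non-universal separable space. We give a short, elementary proof. The space is an explicit space of vector-valued continuous functions on the Cantor set, and the embeddings are isometric.

## 1. Introduction

Banach spaces are real. Let $\Delta=2^{\mathbb N}$ and $C=C(\Delta)$. A separable Banach space is *non-universal* if it contains no isomorphic copy of $C$. Let $\mathrm{SB}$ be the set of closed subspaces of $C$ with the Effros–Borel structure, and let $\mathrm{NU}$ be the set of its non-universal members.

**Theorem.** *For every analytic set $\mathcal A\subseteq \mathrm{NU}$ there is a non-universal separable Banach space $Y$ containing a linearly isometric copy of every $X\in\mathcal A$.*

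### Previous results

With isomorphic copies in place of isometric ones, this is the main theorem of Dodos [5, Theorem 3]; see also the monograph [6]. It answered a question of Kechris and confirmed a conjecture of Argyros and Dodos [1]. Dodos's proof, the only earlier one I know, has two parts.

1. The Bourgain–Pisier construction [4] embeds each separable $X$ into an $\mathcal L_\infty$-space whose quotient by $X$ has the Schur property. That space has a basis by a theorem of Johnson, Rosenthal and Zippin [8]. Dodos codes the construction to show that it preserves analyticity.
2. The theorem for spaces with a basis comes from [1]. The simplified proof in [5] uses Pełczyński's universal basis, the subspace structure of $\ell_2$ Baire sums, and Rosenthal's theorem on operators from $C$ whose adjoint has non-separable range [13].

Kurka [11] proved an analogue in which both hypothesis and conclusion concern *isometric* non-universality. His proof also reduces to spaces with a basis.

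### What is new

The proof below uses none of the results listed in 1 and 2. Its main new ingredient is Proposition 4. Given any family $(V_\sigma)_{\sigma\in\Delta}$ of non-universal subspaces of a separable space, the continuous sections with vanishing dyadic variation form a non-universal space. A single formula, (4) below, then gives fibres $V_\sigma$ for which this space contains every member of $\mathcal A$. The copies are isometric at no extra cost.

Beyond basic functional analysis, we use only these textbook facts:

- Khintchine's inequality: $(\sum a_i^2)^{1/2}\le\sqrt3\,\mathbb E|\sum\epsilon_i a_i|$ for independent random signs $\epsilon_i$.
- An $\ell_1$-sum of finite-dimensional spaces has the Schur property, so it contains neither $c_0$ nor $C$.
- There are Borel maps $d_k:\mathrm{SB}\to C$ such that $(d_k(X))_k$ is a dense sequence in $X$ for each $X$ [10, 12.13].
- Borel images of analytic sets are analytic, and a nonempty analytic subset of a Polish space is a continuous image of $\mathbb N^{\mathbb N}$ [10, §14].

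**Notation.** For $t\in2^{<\mathbb N}$, write $|t|$ for its length and $\Delta_t$ for the cylinder of all $\sigma\in\Delta$ extending $t$. Write $\bar t=t000\ldots\in\Delta$, and $t^-$ for the immediate predecessor of $t\ne\varnothing$. The initial segment of $\sigma$ of length $n$ is $\sigma|n$. For $\sigma\neq\tau$, the longest common initial segment is $\sigma\wedge\tau$.

## 2. Classical lemmas

The results of this section are known. We include proofs so that the argument is self-contained.

Let $U\subseteq\Delta$ be nonempty and clopen. A *bump on $U$* is a locally constant function of norm one that vanishes off $U$ and takes the value $1$ somewhere. It need not be positive. Testing operators on such functions is familiar from the theory of narrow operators [9].

**Lemma 1.** *Let $S$ be a bounded operator from $C$ into a non-universal space. For every nonempty clopen $U$ and every $\varepsilon>0$, there is a bump $f$ on $U$ with $\|Sf\|<\varepsilon$.*

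*Proof.* The functions vanishing off $U$ form a copy of $C$, so $S$ is not bounded below on them. By density there is a locally constant such function $f$ with $\|f\|=1$ and $\|Sf\|<\varepsilon$. Either $f$ or $-f$ is a bump. ∎

The next lemma is due to Lindenstrauss and Pełczyński [12, Theorem 2.1]. As in [5, §3], the proof perturbs a dyadic tree of functions.

**Lemma 2.** *Let $X$ be a closed subspace of a separable Banach space $V$. If $X$ and $V/X$ are non-universal, so is $V$. In particular, finite direct sums of non-universal spaces are non-universal.*

*Proof.* Suppose that $T:C\to V$ is bounded and $\|Tf\|\ge\|f\|$ for all $f$. Fix $\varepsilon_t>0$, $t\in2^{<\mathbb N}$, with $\sum_t\varepsilon_t\le1/4$.

Put $U_\varnothing=\Delta$. Given $U_t$, apply Lemma 1 to $T$ followed by the quotient map. This gives a bump $f_t$ on $U_t$ and $x_t\in X$ with $\|Tf_t-x_t\|<\varepsilon_t$. Then choose disjoint nonempty clopen sets $U_{t0},U_{t1}\subseteq\{f_t=1\}$.

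For locally constant $g\in C$, put $a_\varnothing=g(\overline{\varnothing})$ and $a_t=g(\bar t)-g(\overline{t^-})$ for $t\ne\varnothing$. Only finitely many $a_t$ are nonzero, and $|a_t|\le2\|g\|$. Define linear maps
$$Sg=\sum_t a_tf_t\in C,\qquad Rg=\sum_t a_tx_t\in X.$$

For $\omega\in\Delta$, the nodes $t$ with $\omega\in U_t$ form a path starting at the root, and the sum defining $Sg(\omega)$ telescopes along it. There are two cases.

- If the path is an infinite branch $\sigma$, then $Sg(\omega)=g(\sigma)$. By compactness, every $\sigma\in\Delta$ arises in this way.
- If the path ends at $t$, then $Sg(\omega)=g(\overline{t^-})+a_tf_t(\omega)$, with the first term omitted when $t=\varnothing$.

Hence $\|g\|\le\|Sg\|\le3\|g\|$. Since $\|TSg-Rg\|\le\|g\|/2$, we obtain
$$\tfrac12\|g\|\le\|Rg\|\le\big(3\|T\|+\tfrac12\big)\|g\|.$$
So $R$ extends to an isomorphic embedding of $C$ into $X$, a contradiction. ∎

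The last lemma is a form of Orlicz's inequality for $L_1$.

**Lemma 3.** *If $\mu_1,\dots,\mu_N\in C^*$ satisfy $\sum_i|\mu_i(f)|\le M\|f\|$ for all $f\in C$, then $\sum_i\|\mu_i\|\le M\sqrt{3N}$.*

*Proof.* The hypothesis gives $\|\sum_i\epsilon_i\mu_i\|\le M$ for all signs $\epsilon_i$. Let $h_i$ be the density of $\mu_i$ with respect to $\nu=\sum_i|\mu_i|$. By the Cauchy–Schwarz and Khintchine inequalities, $\sum_i|h_i|\le\sqrt{3N}\,\mathbb E|\sum_i\epsilon_ih_i|$ pointwise. Integrate with respect to $\nu$. ∎

## 3. Sections with vanishing dyadic variation

Let $W$ be a separable Banach space and let $(V_\sigma)_{\sigma\in\Delta}$ be any family of closed subspaces of $W$. For $y\in C(\Delta,W)$ and $n\ge0$, put
$$v_n(y)=\frac12\sum_{|t|=n}\operatorname{diam}y(\Delta_t).$$
This is a seminorm, and $v_n(y)\le2^n\|y\|_\infty$. Summing over one level of the tree at a time recalls Hagler's tree space [7]. Define
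$$Y=\big\{y\in C(\Delta,W):\ y(\sigma)\in V_\sigma\text{ for all }\sigma,\ \ v_n(y)\to0\big\},\tag{1}$$
with the norm $\|y\|_Y=\max\{\|y\|_\infty,\ \sup_nv_n(y)\}$.

**Proposition 4.** *$Y$ is a separable Banach space. If every $V_\sigma$ is non-universal, so is $Y$.*

*Proof.* Let $Z_n$ be the completion of $C(\Delta,W)/\ker v_n$ in the norm $v_n$, and let $q_n:C(\Delta,W)\to Z_n$ be the natural bounded map. Then $y\mapsto(y,q_0y,q_1y,\dots)$ embeds $Y$ isometrically into the separable Banach space
$$\big(C(\Delta,W)\oplus Z_0\oplus Z_1\oplus\cdots\big)_{c_0}.\tag{2}$$
The image consists of those $(y,z_0,z_1,\dots)$ with $z_n=q_ny$ for all $n$ and $y(\sigma)\in V_\sigma$ for all $\sigma$. These conditions are closed, which proves the first assertion.

**Step 1.** *If $(y_k)$ is bounded in $Y$ and $\|y_k(\sigma)\|\to0$ for every $\sigma$, then $(y_k)$ is weakly null in $Y$.*

Regard $C(\Delta,W)$ as a subspace of $C(\Delta\times B_{W^*})$, where the dual ball has the weak\* topology. By dominated convergence, $(y_k)$ is weakly null in $C(\Delta,W)$. Hence $(q_ny_k)_k$ is weakly null for each $n$. A bounded, coordinatewise weakly null sequence in (2) is weakly null, because the dual of a $c_0$-sum is the $\ell_1$-sum of the duals. This proves Step 1.

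Now let $T:C\to Y$ be an operator with $\|T\|\le1$. Define $T_\sigma:C\to V_\sigma\subseteq W$ by $T_\sigma f=(Tf)(\sigma)$.

**Step 2.** *The set $\{T_\sigma:\sigma\in\Delta\}$ of operators from $C$ to $W$ is separable in the operator norm.*

Otherwise there are $\varepsilon>0$ and an uncountable $\Gamma\subseteq\Delta$ with $\|T_\sigma-T_\tau\|>\varepsilon$ for all distinct $\sigma,\tau\in\Gamma$. Being uncountable, $\Gamma$ has infinitely many accumulation points. So for any $N$ there are $N$ distinct cylinders of a common level $n$, the $i$-th of which contains two distinct points $\sigma_i,\tau_i\in\Gamma$.

Choose $w_i^*\in B_{W^*}$ so that $\mu_i=w_i^*\circ(T_{\sigma_i}-T_{\tau_i})$ has norm greater than $\varepsilon$. For every $f\in C$,
$$\sum_{i=1}^N|\mu_i(f)|\le2v_n(Tf)\le2\|f\|.$$
Lemma 3 gives $N\varepsilon\le2\sqrt{3N}$, which is false for large $N$.

**Step 3.** *If every $V_\sigma$ is non-universal, then $T$ is not an isomorphic embedding.*

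By Step 2, choose $\rho_1,\rho_2,\ldots\in\Delta$ such that the operators $T_{\rho_i}$ are norm dense in $\{T_\sigma:\sigma\in\Delta\}$. By Lemma 2, each operator $f\mapsto(T_{\rho_1}f,\dots,T_{\rho_k}f)$ takes values in a non-universal space.

Put $U_0=\Delta$. Using Lemma 1, choose recursively a bump $f_k$ on $U_{k-1}$ with
$$\max_{i\le k}\|T_{\rho_i}f_k\|<1/k,$$
and put $U_k=\{f_k=1\}\subseteq U_{k-1}$.

Since $\|f_k\|=1$, density gives $\|T_\sigma f_k\|\to0$ for every $\sigma\in\Delta$. By Step 1, $(Tf_k)$ is weakly null. But $(f_k)$ is not weakly null, because every $f_k$ equals $1$ on the nonempty set $\bigcap_kU_k$. So $T$ is not an isomorphic embedding. ∎

## 4. Proof of the Theorem

We may assume $\mathcal A\ne\varnothing$. We shall choose non-universal fibres $V_\sigma$ so that the space (1) contains every member of $\mathcal A$.

### Indexing $\mathcal A$ by the Cantor set

The set $\{(d_k(X))_k:X\in\mathcal A\}\subseteq C^{\mathbb N}$ is analytic, so it is the range of a continuous map $h:\mathbb N^{\mathbb N}\to C^{\mathbb N}$.

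Let $G\subseteq\Delta$ be the set of sequences with infinitely many ones. Define $\pi:\Delta\to\mathbb N^{\mathbb N}$ by
$$\pi(0^{a_0}1\,0^{a_1}1\ldots)=(a_0,a_1,\ldots),$$
padding the list with zeros if there are only finitely many ones. Then $\pi(G)=\mathbb N^{\mathbb N}$, and $\pi$ is continuous at every point of $G$.

Write $h(\pi(\sigma))=(x_k(\sigma))_k$, and let $X_\sigma$ be the closure of $\{x_k(\sigma):k\in\mathbb N\}$. Every $X_\sigma$ belongs to $\mathcal A$, and every member of $\mathcal A$ equals $X_\sigma$ for some $\sigma\in G$. Moreover,
$$\lim_{n\to\infty}\ \sup_{\tau\in\Delta_{\sigma|n}}\operatorname{dist}(x,X_\tau)=0\qquad(\sigma\in G,\ x\in X_\sigma).\tag{3}$$
Indeed, each map $x_k(\cdot)$ is continuous at $\sigma$, so the limit is at most $\|x-x_k(\sigma)\|$ for every $k$.

### The fibres

Let $E_n\subseteq C$ be the finite-dimensional space of functions depending only on the first $n$ coordinates. Define $P_n:C\to E_n$ by $P_nf(\omega)=f(\overline{\omega|n})$. Then $\|P_n\|=1$, and $P_nf\to f$ for every $f\in C$.

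For each $t\in2^{<\mathbb N}$, define a norm on $E_{|t|}$ by
$$\|b\|_t=\max\Big\{2^{-|t|}\|b\|,\ \sup_{\tau\in\Delta_t}\operatorname{dist}(b,X_\tau)\Big\}.$$
Note that $\|b\|_t\le\|b\|$. Let
$$L=\Big(\bigoplus_{t\in2^{<\mathbb N}}(E_{|t|},\|\cdot\|_t)\Big)_{\ell_1},\qquad W=C\oplus_\infty L,$$
and write $\iota_t:E_{|t|}\to L$ for the inclusion of the $t$-th summand. Both spaces are separable, and $L$ is non-universal because it has the Schur property.

For $\sigma\in\Delta$, let $Q_\sigma:C\to C/X_\sigma$ be the quotient map, and form the pull-back
$$V_\sigma=\Big\{(c,g)\in W:\ Q_\sigma c=\sum_{n=0}^\infty Q_\sigma g_{\sigma|n}\Big\}.\tag{4}$$
Since $\|Q_\sigma g_{\sigma|n}\|\le\|g_{\sigma|n}\|_{\sigma|n}$, the series converges absolutely and defines a bounded operator $L\to C/X_\sigma$. So $V_\sigma$ is a closed subspace of $W$.

The projection $(c,g)\mapsto g$ maps $V_\sigma$ onto $L$, because $Q_\sigma$ is onto. Its kernel is $X_\sigma\times\{0\}$. By Lemma 2, $V_\sigma$ is non-universal. (Enlarging a space by a Schur quotient is the idea of [5]. Here (4) takes the place of the Bourgain–Pisier space.)

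Let $Y$ be the space (1) for these fibres. By Proposition 4, it is separable and non-universal.

### The embeddings

For $t\in2^{<\mathbb N}$, define $A_t:C\to W$ by
$$A_tx=\big(P_{|t|}x,\ \iota_tP_{|t|}x\big).$$
Then $\|A_t\|\le1$. By (4), $A_tx\in V_\tau$ for every $\tau\in\Delta_t$.

Fix $\sigma\in G$ and let $x\in X_\sigma$. By (3),
$$\|P_nx\|_{\sigma|n}\le2^{-n}\|x\|+\|P_nx-x\|+\sup_{\tau\in\Delta_{\sigma|n}}\operatorname{dist}(x,X_\tau)\longrightarrow0.$$
Therefore
$$A_{\sigma|n}x\longrightarrow(x,0)\quad\text{in }W.\tag{5}$$

Define $Jx:\Delta\to W$ by
$$Jx(\tau)=\begin{cases}A_{\sigma\wedge\tau}\,x,&\tau\ne\sigma,\\ (x,0),&\tau=\sigma.\end{cases}$$
Then $Jx$ depends linearly on $x$, we have $Jx(\tau)\in V_\tau$ for every $\tau$, and $\|Jx\|_\infty=\|x\|$.

The function $Jx$ is constant on each cylinder that does not contain $\sigma$, and it is continuous at $\sigma$ by (5). So it is continuous, and at each level only one cylinder can contribute to its variation:
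$$v_n(Jx)=\tfrac12\operatorname{diam}Jx(\Delta_{\sigma|n}).$$
This quantity is at most $\|x\|$ and tends to $0$. Hence $Jx\in Y$ and $\|Jx\|_Y=\|x\|$.

Thus $J$ embeds $X_\sigma$ isometrically into $Y$. Since $\mathcal A=\{X_\sigma:\sigma\in G\}$, the Theorem is proved. ∎

## 5. Consequences

The characterization in [5, Theorem 1] now follows as it does there. Let $\phi_{\mathrm{NU}}$ be Bourgain's ordinal index. We use the following standard facts from [2, 3]:

- A separable space $X$ is non-universal if and only if $\phi_{\mathrm{NU}}(X)<\omega_1$.
- If $X$ embeds isomorphically into $Y$, then $\phi_{\mathrm{NU}}(X)\le\phi_{\mathrm{NU}}(Y)$.
- For $\xi<\omega_1$, the set $\{X\in\mathrm{SB}:\phi_{\mathrm{NU}}(X)\le\xi\}$ is Borel.

**Corollary.** *For $\mathcal C\subseteq\mathrm{SB}$, the following are equivalent.*

1. *Some non-universal separable space contains an isomorphic copy of every member of $\mathcal C$.*
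2. *$\sup_{X\in\mathcal C}\phi_{\mathrm{NU}}(X)<\omega_1$.*
3. *$\mathcal C$ is contained in an analytic subset of $\mathrm{NU}$.*
4. *Some non-universal separable space contains an isometric copy of every member of $\mathcal C$.*

*Proof.* The facts above give 1 ⇒ 2 ⇒ 3. The Theorem gives 3 ⇒ 4, and 4 ⇒ 1 is trivial. ∎

**Remark.** The space constructed in [5] has a Schauder basis, although strong boundedness does not require one. This can be recovered afterwards. For $\lambda>1$, [4, Theorem 2.1] embeds our $Y$ isometrically into a separable $\mathcal L_{\infty,\lambda+}$-space $Z$ such that $Z/Y$ has the Schur property. Then $Z$ is non-universal by Lemma 2, and it has a basis by [8]. This applies the Bourgain–Pisier theorem to a single space, so no parametrized version is needed. The separate result of [5] on classes omitting a given minimal space is not treated here.
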